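# Short proofs of the two KADABRA theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borassi and Natale's analysis of KADABRA consists of two theorems. The first says that their adaptive estimator of betweenness centrality is correct. The second says that balanced bidirectional breadth-first search is fast on random graphs. We derive both from one elementary exponential-moment lemma, without VC theory or bounds on the diameter. The second theorem comes out stronger: the cost of the search has an exponential tail on the scale of the Euclidean norm of the weight sequence. For power laws with exponent $2<\beta<3$, this improves the running-time exponent from $(4-\beta)/2$ to the optimal $1/(\beta-1)$.

## 1. Results and previous work

### 1.1 Adaptive sampling

Let $G$ be a directed or undirected graph whose shortest paths have at most $\mathrm{VD}$ vertices, where $\mathrm{VD}\ge3$ is an integer. To draw a *sample*, choose a uniform ordered pair of distinct vertices, choose a uniform shortest path between them, and take its set of interior vertices. The sample is empty if there is no path. The betweenness $b(v)$ is the probability that a sample contains $v$.

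Fix $\lambda,\delta\in(0,1)$ and put
$$d=\lfloor\log_2(\mathrm{VD}-2)\rfloor+1,\qquad \omega=\frac{c}{\lambda^2}\Big(d+\ln\frac2\delta\Big).$$
In [BN], $c$ is an unspecified universal constant inherited from VC theory. Fix also positive numbers $\delta_L(v),\delta_U(v)$ with $\sum_v(\delta_L(v)+\delta_U(v))\le\delta/2$. If they are computed from an independent pilot sample, condition on that sample.

KADABRA draws independent samples until a data-dependent time $\tau$ with $1\le\tau\le\lceil\omega\rceil$. It outputs the fraction $\tilde b(v)$ of samples containing $v$. Its error bounds are
$$f_v=F_-\Big(\tilde b(v),\ln\frac1{\delta_L(v)}\Big),\qquad g_v=F_+\Big(\tilde b(v),\ln\frac1{\delta_U(v)}\Big),$$
where
$$F_\pm(\tilde b,\ell)=\frac\ell\tau\left(\frac13\pm\frac\omega\tau+\sqrt{\Big(\frac13\pm\frac\omega\tau\Big)^2+\frac{2\tilde b\omega}{\ell}}\right).$$

**Theorem A** ([BN, Theorem 2], with an explicit constant). *Let $c\ge3$. Whatever rule determines $\tau$, with probability at least $1-\delta$ both of the following hold:*

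- *if $\tau\ge\omega$, then $|\tilde b(v)-b(v)|<\lambda$ for all $v$;*
- *if $\tau<\omega$, then $-f_v\le b(v)-\tilde b(v)\le g_v$ for all $v$.*

### 1.2 Bidirectional search

**Models.** Give $n$ vertices weights $\rho_v\ge0$, and write
$$\rho(S)=\sum_{v\in S}\rho_v,\qquad M=\sum_v\rho_v,\qquad \sigma=\Big(\sum_v\rho_v^2\Big)^{1/2}.$$

- In the *configuration model* (CM), the weights are integers with even sum. Vertex $v$ has $\rho_v$ stubs, and the stubs are paired uniformly at random. Put $\kappa=2$.
- In a *rank-1 inhomogeneous random graph* (IRG), each edge $uv$ is present independently with probability $\varphi(\rho_u\rho_v/M)$. Here $\varphi:[0,\infty)\to[0,1]$ is nondecreasing, $\varphi(0)=0$ and $\varphi'(0)=1$. This includes the Chung–Lu, Norros–Reittu and generalized random graph models. Put $\kappa=1$.

As in [BN], we assume the following as $n\to\infty$.

**(H)** The weight of a uniform vertex converges in distribution to some $W$, its mean converges to $\mathbb EW<\infty$, and $\mathbb EW^2>\kappa\,\mathbb EW$. We allow $\mathbb EW^2=\infty$.

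The last inequality is the supercriticality assumption $\rho_{\rm res}>1$ of [BN].

**Algorithm.** Let $L_i(s)$ be the set of vertices at distance exactly $i$ from $s$, and $B_i(s)$ the set at distance at most $i$. Put $B_{-1}(s)=\emptyset$. Write $\deg(S)$ for the sum of the degrees in $S$.

The search between $s\ne t$ starts in state $(i,j)=(0,0)$. In state $(i,j)$ it *expands* whichever of $L_i(s)$ and $L_j(t)$ has the smaller degree sum. That is, it scans the edges of that layer and increases the corresponding index. It stops when the two balls meet or the new layer is empty.

The cost of an expansion is the degree sum of the expanded layer. Let $T(s,t)$ be the total cost. With unit-cost arithmetic, as in [BN], finding or uniformly sampling a shortest path takes time $O(1+T(s,t))$.

**Theorem B.** *Under (H), there is a constant $C$ such that, for all large $n$, all $s\ne t$ and all $k\ge1$,*
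$$\Pr\big(T(s,t)>Ck\sigma\big)\le6e^{-k}.$$
*In particular, $\mathbb E\,T(s,t)=O(\sigma)$.*

**Corollary C.** *Under (H), with failure probability smaller than every inverse power of $n$, all pairs $s\ne t$ simultaneously satisfy:*

1. *$T(s,t)=O(\sqrt n\log^2n)$, if the second moment of the weights is bounded;*
2. *$T(s,t)=O(n^{1/(\beta-1)}\log^2n)$, if $2<\beta<3$ and $\#\{v:\rho_v\ge x\}\le C_0nx^{1-\beta}$ for a constant $C_0$ and all $x>0$.*

These cases cover those of [BN, Theorem 4], whose bounds are $O(n^{1/2+\epsilon})$ and $O(n^{(4-\beta)/2+\epsilon})$. Corollary C implies that theorem, because
$$\frac{4-\beta}2-\frac1{\beta-1}=\frac{(\beta-2)(3-\beta)}{2(\beta-1)}>0.$$

### 1.3 Previous proofs

**Sampling.** The proof in [BN] applies McDiarmid's martingale inequality to a stopped martingale and then solves two quadratic equations. For the case $\tau\ge\omega$ it quotes Riondato and Kornaropoulos [RK]. Their result rests on a VC-dimension bound and the optimal $\varepsilon$-sample theorem [LLS].

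Pellegrina and Vandin [PV, Theorem 4.6] later obtained a sample-size bound from $\sum_v b(v)$ and the maximum variance, in place of the VC-dimension. Their bound is finer, and its proof combines concentration inequalities with an optimization over the possible centralities.

**Search.** The proof in [BN] quotes the logarithmic-diameter theorems of [FR] and [BJR], as well as external degree-concentration lemmas. It bounds the last layer by splitting the vertices at weight about $\sqrt n$ and treating the two degree regimes separately.

I know of no other proof of this theorem. Cerf et al. [C+] list $(4-\beta)/2$ as the best known exponent. They obtain $n^{1/2+o(1)}$ for a different, vertex-balanced algorithm on power-law Chung–Lu graphs, with random endpoints and probability $1-o(1)$. Other related work treats regular expanders [AGJL], deterministic expansion conditions [BW], and approximate shortest paths [Mao].

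### 1.4 What is new

The proofs below are self-contained. Their only probabilistic tools are Markov's inequality and Lemma 1, which follows from it.

- In Theorem A, one application of Markov's inequality to $\cosh-1$ replaces the VC theory. No optimization over centralities is needed. The formulas for $f_v$ and $g_v$ follow from a single substitution.
- In Theorem B, we apply the birthday paradox to sets of *unequal* weights, $M/\sigma$ and about $\sigma$. This removes the split at $\sqrt n$ and the distinction between degree regimes, and it gives the better exponent. A short drift estimate replaces the diameter theorems.

Several ideas are borrowed. Lemma 1 is the classical exponential supermartingale argument of Ville and Freedman (see [Fr]). The use of $\sum_v b(v)$ is from [PV]. Exponential test functions that vanish at zero are familiar from dimension-free matrix inequalities [Mi]. The birthday paradox is already used in [BN], and exploration with positive drift goes back at least to [MR].

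## 2. The lemma

Consider a random experiment with a bounded number of steps. Before each step, the past determines finitely many events $E_v$ and real *scores* $z_v$. The step reveals which of these events occur. Given the past, the events have probabilities $p_v$ and are either independent or mutually exclusive.

Let $Z_r$ be the total score of the events that occur in the first $r$ steps. Let $\Psi_r$ be the sum, over these steps, of $\sum_vp_v(e^{z_v}-1)$.

**Lemma 1.** *We have $\mathbb E\,e^{Z_r-\Psi_r}\le1$ for every $r$. For each $k>0$, with probability at least $1-e^{-k}$,*
$$Z_r<\Psi_r+k\quad\text{for all }r.$$

*Proof.* Given the past, the expectation of $e^{Z_r-Z_{r-1}}$ is either $\prod_v(1+p_v(e^{z_v}-1))$ or $1+\sum_vp_v(e^{z_v}-1)$. Since $1+x\le e^x$, both are at most $e^{\Psi_r-\Psi_{r-1}}$. The first claim follows by induction.

For the second, set all later scores to zero as soon as $Z_r-\Psi_r\ge k$, and apply Markov's inequality at the last step. ∎

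## 3. Proof of Theorem A

Fix a vertex $v$. Write $p=b(v)$ and $\tilde b=\tilde b(v)$, and let $S_r$ count the samples containing $v$ among the first $r$. If $p=0$, then $\tilde b=0$ and all the bounds hold for $v$, so assume $p>0$.

Since $j!\ge2\cdot3^{j-2}$ for $j\ge2$, the exponential series gives
$$e^{\pm\theta}-1\mp\theta\le\psi(\theta):=\frac{\theta^2}{2(1-\theta/3)}\qquad(0<\theta<3).$$
Fix a sign, and give the event "the sample contains $v$" the score $\mp\theta$. Then
$$Z_r-\Psi_r\ge\pm\theta(rp-S_r)-rp\,\psi(\theta).\tag{1}$$

**Stopping before $\omega$.** Given $\ell>0$, let $y$ be the positive root of $y^2=2\ell(\omega p+y/3)$. Take $\theta=y/(\omega p+y/3)$, so that $\omega p\,\psi(\theta)=\theta y/2=\ell$. By (1) and Lemma 1, with probability at least $1-e^{-\ell}$,
$$\pm(rp-S_r)<y\quad\text{for all }r\le\omega.$$

Suppose this holds and $\tau<\omega$. Put $x=\pm(p-\tilde b)$, so that $\tau x<y$. If $x\ge0$, the definition of $y$ gives $\tau^2x^2\le2\ell(\omega p+\tau x/3)$. Substituting $p=\tilde b\pm x$, we get
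$$\tau^2x^2-2\ell\tau\Big(\frac13\pm\frac\omega\tau\Big)x-2\ell\omega\tilde b\le0.$$
The larger root of this quadratic is $F_\pm(\tilde b,\ell)$, so $x\le F_\pm(\tilde b,\ell)$. The same holds if $x<0$, because $F_\pm\ge0$.

Take $e^{-\ell}=\delta_U(v)$ for the upper sign and $e^{-\ell}=\delta_L(v)$ for the lower sign. Summing over $v$, the second assertion of the theorem fails with probability at most $\delta/2$.

**Stopping at $N=\lceil\omega\rceil$.** Put $Y=S_N-Np$, $\theta=2\lambda/3$ and $u=N\lambda^2/3$. Then $N\psi(\theta)\le u$ and $\theta N\lambda=2u$. Since $c\ge3$, we also have $u\ge d+\ln(2/\delta)$.

By (1) and Lemma 1, $\mathbb E\cosh(\theta Y)\le e^{pu}$. Markov's inequality for the nonnegative variable $\cosh(\theta Y)-1$ gives
$$\Pr(|Y|\ge N\lambda)\le\frac{e^{pu}-1}{\cosh 2u-1}\le\frac{p(e^u-1)}{e^u(e^u-1)/2}=2pe^{-u}.$$
Here we used convexity in the numerator and $e^u\ge2$ in the denominator.

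A sample has at most $\mathrm{VD}-2$ vertices, so $\sum_vb(v)\le\mathrm{VD}-2\le2^d-1\le e^d/2$. Summing over $v$,
$$\Pr\big(\exists v:\ |S_N(v)/N-b(v)|\ge\lambda\big)\le e^{d-u}\le\delta/2.\tag{2}$$
So the first assertion also fails with probability at most $\delta/2$. ∎

**Remark on $c$.** The first half of the proof works for every $\omega$. Hence the theorem also holds for any smaller $c$ for which the fixed-size bound (2) is true, and such a bound is what [BN] requires of its constant.

We do not claim the empirical value $c=1/2$ used in implementations, which is not valid for all parameters. For example, take the $100\times100$ rook's graph with $\mathrm{VD}=3$, $\lambda=0.95$ and $\delta=0.9$. Then $c=1/2$ gives $N=1$. With probability $99/101>\delta$, some vertex has $\tilde b(v)=1$, although all vertices have $b(v)\le10^{-4}$.

## 4. Proof of Theorem B

Put
$$h=M/\sigma.$$
The idea is that a set of weight at most $h$ has a neighbourhood of expected weight $O(h\sigma^2/M)=O(\sigma)$. On the other hand, a set of weight more than $h$ is likely to be adjacent to any given set of weight much larger than $\sigma$, because $h\sigma=M$. So the two searches meet before both frontiers become expensive.

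### 4.1 Constants

Throughout, $n$ is large. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $\varphi$ and the law of $W$.

We have $\rho_v\le\sigma$ for all $v$, and $\sigma\ge M/\sqrt n\to\infty$. For every continuity point $K$ of the law of $W$, (H) gives
$$\frac1n\sum_{\rho_v>K}\rho_v\to\mathbb E[W;W>K],\qquad\frac1n\sum_{\rho_v\le K}\rho_v^2\to\mathbb E[W^2;W\le K].$$
The first limit tends to $0$ as $K\to\infty$, so $\max_v\rho_v=o(M)$. By the second, we can fix $K,\gamma>0$ such that
$$\sum_{\rho_v\le K}\rho_v^2\ge(\kappa+3\gamma)M.\tag{3}$$
Call $v$ *light* if $\rho_v\le K$. Let $\rho^*(S)$ be the total weight of the light vertices in $S$.

In the IRG, choose $a\in(0,\frac12]$ such that $x/2\le\varphi(x)\le2x$ on $[0,2a]$. Beyond this interval $a\le\varphi\le1$, so
$$a\min(x,1)\le\varphi(x)\le x/a\qquad(x\ge0).\tag{4}$$
In the CM put $a=\frac12$.

### 4.2 Four estimates imply the theorem

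In (a), (b) and (d) below, the balls and layers are centred at any one fixed vertex, called the root.

**Lemma 2.** *Let $k\ge1$. Each of the following statements holds, for all indices simultaneously, with probability at least $1-e^{-k}$.*

- **(a)** $\deg(B_i)\lesssim\rho(B_i)+k$.
- **(b)** *If $\rho(B_{i-1})\le h$, then $\rho(B_i)\lesssim k\sigma$.*
- **(c)** *If $\rho(B_{i-1}(s))>h$ and $\operatorname{dist}(s,t)>i+j$, then $\rho(L_j(t))\lesssim k\sigma$.*
- **(d)** $\rho(B_{i-1})\lesssim k+\max_{j\le i}\rho^*(L_j)$.

*Proof of Theorem B.* With probability at least $1-6e^{-k}$, we have (a) and (d) for both roots $s$ and $t$, (b) for the root $s$, and (c). The rest of the argument is deterministic.

Consider an expansion made in state $(i,j)$. The two balls are disjoint, so $\operatorname{dist}(s,t)>i+j$.

- If $\rho(B_{i-1}(s))\le h$, then $\rho(B_i(s))\lesssim k\sigma$ by (b).
- Otherwise, each of $L_0(t),\dots,L_j(t)$ has weight $\lesssim k\sigma$ by (c). Hence $\rho(B_j(t))\lesssim k\sigma$ by (d).

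By (a), one of the two current layers has degree sum $\lesssim k\sigma$. The algorithm chooses the cheaper layer, so every expansion costs $\lesssim k\sigma$.

Now let $L_0,\dots,L_{i-1}$ be all the layers expanded on one side. We have $\rho^*(L_0)\le K$, and for $1\le j\le i$,
$$\rho^*(L_j)\le K|L_j|\le K\deg(L_{j-1})\lesssim k\sigma.$$
By (d) and (a), the total cost on that side is $\deg(B_{i-1})\lesssim k\sigma$. ∎

### 4.3 Proof of Lemma 2

Reveal the graph from the root by processing $L_0,L_1,\dots$ in turn. Each layer is processed in steps called *probes*, using a fixed order of vertices and stubs. Each probe has a *mass* $m$.

- In the CM, a probe reveals the partner of one unpaired stub of the current layer. Its mass is $1$.
- In the IRG, a probe takes one vertex $u$ of the current layer and reveals its edges to all vertices not yet probed. Its mass is $\rho_u$.

A probe *hits* $v$ if it reveals an edge leading to $v$. Given the past, the hits are mutually exclusive in the CM and independent in the IRG, so Lemma 1 applies.

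Call $v$ *new* if it is not the root and has not yet been hit. A new vertex is hit with probability
$$p_v=\frac{\rho_v}{M-2q-1}\ \ \text{(CM, after $q$ probes)},\qquad p_v=\varphi\Big(\frac{m\rho_v}M\Big)\ \ \text{(IRG)}.\tag{5}$$

The probes that process $L_0,\dots,L_{i-1}$ discover exactly $B_i$. Let $m_i$ be their total mass. It equals $\rho(B_{i-1})$ in the IRG, and the number of edges meeting $B_{i-1}$ in the CM. In both cases,
$$m_i\le\rho(B_{i-1})\le\kappa m_i.\tag{6}$$

Each part of the lemma is one application of Lemma 1. We choose the scores and work on the event that $Z<\Psi+k$ at all times. Scores that are not mentioned are zero.

**(a)** In the CM, degrees equal weights. In the IRG, give every hit the score $1$. By (4), a probe adds at most $(e-1)m/a$ to $\Psi$. Once $L_i$ has been processed, $Z$ is the number of edges meeting $B_i$, and the total mass is $\rho(B_i)$. Hence $\deg(B_i)\le2Z\lesssim\rho(B_i)+k$.

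**(b)** Give a hit on a new vertex $v$ the score $\rho_v/\sigma\in[0,1]$. Suppose $\rho(B_{i-1})\le h$, so that $m_i\le h=o(M)$.

By (4) and (5), the probes that discover $B_i$ satisfy $p_v\le m\rho_v/(aM)$ for new $v$. Since $e^z-1\le2z$ on $[0,1]$, each of them adds to $\Psi$ at most
$$\sum_v\frac{m\rho_v}{aM}\cdot\frac{2\rho_v}\sigma=\frac{2m}{ah}.$$
After these probes, therefore, $\Psi\le2/a$. The root has weight at most $\sigma$, so
$$\rho(B_i)\le\sigma(1+Z)\le\sigma(1+2/a+k).$$

**(c)** Explore from $t$ first. In the IRG, let $X_j=\rho(L_j(t))$. In the CM, let $X_j$ be the number of stubs of $L_j(t)$ still unpaired when the earlier layers have been processed. Each other stub of $L_j(t)$ is paired with one counted by $X_{j-1}$. So in both models, with $X_{-1}=0$,
$$\rho(L_j(t))\le X_{j-1}+X_j.$$

Put $R=4k\sigma/a$, and let $J$ be the first index with $X_J\ge R$. Every layer with $j<J$ has weight less than $2R$. We are done if there is no such $J$. Otherwise it suffices to prove
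$$\rho(B_{i-1}(s))>h\ \Longrightarrow\ \operatorname{dist}(s,t)\le i+J,\tag{7}$$
because the hypotheses of (c) then force $j<J$.

Stop the exploration from $t$ just before processing $L_J(t)$, and condition on what it has revealed. If $s\in B_J(t)$, then (7) holds. If not, explore from $s$ until the first hit on $L_J(t)$. This exploration can enter $B_J(t)$ only through $L_J(t)$. Under the conditioning, each of its probes satisfies
$$\sum_{v\in L_J(t)}p_v\ge\frac{aR}M\min(m,h).$$
In the CM, this holds because $m=1$ and at least $R$ stubs of $L_J(t)$ are still unpaired. In the IRG, the pairs joining the probed vertex to $L_J(t)$ are unrevealed. Since $h\rho_v/M=\rho_v/\sigma\le1$, (4) gives $p_v\ge(a\rho_v/M)\min(m,h)$, and we sum over $v$.

Give a hit on $L_J(t)$ the score $-1$. As long as there has been no such hit, $Z=0$. Since $1-e^{-1}>\frac12$, the probes made so far then satisfy
$$\sum\min(m,h)<\frac{2kM}{aR}=\frac h2.$$
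So their total mass is less than $h/2$.

If $\rho(B_{i-1}(s))>h$, then $m_i>h/2$ by (6). Hence some probe from $B_{i-1}(s)$ hits $L_J(t)$, which proves (7).

**(d)** Fix $\theta\in(0,1/K)$ with $(1-\theta K)^2(\kappa+2\gamma)\ge\kappa+\gamma$. Give a hit on a new light vertex $v$ the score $-\theta\rho_v$. For such $v$,
$$1-e^{-\theta\rho_v}\ge(1-\theta K)\,\theta\rho_v,\qquad p_v\ge(1-\theta K)\,\frac{m\rho_v}M.$$
The second inequality follows from (5). In the IRG it uses $\varphi'(0)=1$ and $m\rho_v/M\le K\max_u\rho_u/M\to0$.

Call an index $j$ *early* if $\rho^*(B_j)\le\gamma M/K$. If $j$ is early, then by (3) the new light vertices satisfy $\sum\rho_v^2\ge(\kappa+2\gamma)M$ throughout the discovery of $B_j$. Each probe in this period therefore adds at most $-\theta(\kappa+\gamma)m$ to $\Psi$. At the end of the period, $Z\ge-\theta\rho^*(B_j)$. Using (6), we get
$$(\kappa+\gamma)m_j-k/\theta<\rho^*(B_j)\le\kappa m_j+\rho^*(L_j).$$
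Cancelling $\kappa m_j$ and using (6) again,
$$\rho(B_{j-1})\lesssim k+\rho^*(L_j)\qquad\text{for every early }j.\tag{8}$$

Now fix $i$ and put $A=k+\max_{j\le i}\rho^*(L_j)$. If $i$ is early, (8) gives the claim. Otherwise let $j<i$ be the last early index, which exists because $0$ is early for large $n$. By (8),
$$\gamma M/K<\rho^*(B_{j+1})\le\rho(B_{j-1})+2A\lesssim A.$$
Hence $\rho(B_{i-1})\le M\lesssim A$. ∎

### 4.4 Proof of Corollary C

In case 1, $\sigma^2=O(n)$. In case 2, the $r$-th largest weight is at most $(C_0n/r)^{1/(\beta-1)}$. Since $2/(\beta-1)>1$,
$$\sigma^2\le(C_0n)^{2/(\beta-1)}\sum_{r\ge1}r^{-2/(\beta-1)}=O\big(n^{2/(\beta-1)}\big).$$
Apply Theorem B with $k=\ln^2n$ and take a union bound over the pairs. The failure probability is at most $6n^{2-\ln n}$. ∎

**Optimality.** Neither exponent can be lowered. For case 2, take the CM with weights $\lceil(n/r)^{1/(\beta-1)}\rceil$ for $1\le r\le n$, adding one stub if parity requires it. If $s$ and $t$ are the two heaviest vertices, the first expansion already costs $\Omega(n^{1/(\beta-1)})$. This obstruction is also noted in [C+]. For case 1, Alon et al. [AGJL] show that finding a path between two given vertices of a random regular graph of constant degree, with probability bounded away from zero, requires $\Omega(\sqrt n)$ neighbourhood queries.
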